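\documentclass[10pt]{amsart}

\usepackage{amssymb}

\title{Decoding Rauzy Induction by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}{Question}
\newtheorem{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\TT}{\widetilde{\Theta}}
\newcommand{\TA}{\widetilde{A}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Fickenscher showed that the permutation of an exchange of $n$ intervals can be computed from finitely many of its Rauzy or Zorich induction matrices, as soon as these form a $C$-complete path with $C\geq\log_2(n+1)-1$. We give a short proof of this theorem. Each interval receives a list of scores, read from one row of the partial products of the matrices, and the permutation is found by sorting the lists. We also give a short construction showing that the bound on $C$ cannot be lowered.
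\end{abstract}

\maketitle

\section{Introduction}

An exchange of $n$ intervals ($n$-IET) is a bijection $T$ of an interval that cuts it into $n$ pieces and rearranges them by translations. It is specified by the lengths of the pieces and a permutation $\pi$, which we take to be irreducible. Rauzy induction \cite{Rauzy} replaces $T$ by its first return map to a shorter interval, again an $n$-IET, and records the passages of the new pieces through the old ones in a \emph{visitation matrix}. When $T$ satisfies the infinite distinct orbit condition (i.d.o.c.), the induction never stops and produces matrices $A_1,A_2,\dots$. Together with $\pi$, they determine $T$ up to topological conjugacy \cite{Veech78}.

\begin{ques}[A. Bufetov]
Do the matrices $A_1,A_2,\dots$ alone determine $\pi$?
\end{ques}

Veech \cite{Veech10} proved that they do. Accelerated inductions, such as that of Zorich \cite{Zorich}, lead to a second question.

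\begin{ques}[A. Bufetov]
Is $\pi$ still determined if the sequence is cut into finite blocks and only the product of each block is known?
\end{ques}

Fickenscher \cite{Fick17} showed that it is, using Perron--Frobenius theory. Both of these proofs argue by contradiction. In \cite{Fick23} he obtained an effective answer for Zorich induction, where each block consists of moves of a single type. The amount of data needed is measured as follows. Every Rauzy move has a winning interval, and a path is \emph{$C$-complete} if it can be cut into $C$ parts in each of which every interval wins.

\begin{main}[Fickenscher \cite{Fick23}]\label{MAIN1}
Let $\TA_1,\dots,\TA_N$ be the visitation matrices of a $C$-complete path of Rauzy or Zorich induction on $n$ intervals, where $C\geq\log_2(n+1)-1$. Then exactly one permutation starts a path with these matrices, and an explicit algorithm computes it from them.
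\end{main}

In the induction of an i.d.o.c.\ IET every interval wins infinitely often \cite[Section 4]{Yoccoz}, so the theorem applies to its first $N$ matrices once $N$ is large enough.

The purpose of this paper is to give a simpler proof. The proof in \cite{Fick23} runs backwards along the path and maintains two ordered partitions, which are updated by a four-case rule. One must show that the updates are correct, and then that they eventually leave only singletons. We instead give a formula for a list of scores attached to each interval, and compare two intervals at a time. As long as their scores agree, their rows in the product of the matrices are indicator vectors of two sets, one lying entirely to the left of the other. Hence the first disagreement reveals their order. A disagreement must occur, because each row of a $C$-complete product has sum at least $2^C$, and $2^C+2^C>n$. One induction thus proves both uniqueness and the correctness of the algorithm.

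We also give a short proof that the bound is sharp.

\begin{main}[Fickenscher \cite{Fick23}]\label{MAIN2}
For $n\geq4$ and $C=\lfloor\log_2 n\rfloor-1$, there are two $C$-complete Rauzy paths on $n$ intervals with the same visitation matrices and different initial permutations.
\end{main}

No result of \cite{Fick23} is assumed, but several of its ideas are kept. The rule for finding types and the breaking up of Zorich moves in Section \ref{SEC_DEF} come from there, as does the two-part plan of the paths in Section \ref{SEC_SHARP}. Our doubling of row sums is the counterpart of the halving of the number of undetermined positions in that paper. The growth of matrix products along complete paths was studied earlier by Marmi, Moussa and Yoccoz \cite[Section 1.2]{MMY}. What is new here, to our knowledge, is the sorting rule and its proof, along with the explicit examples of Section \ref{SEC_SHARP}.

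\subsection{Outline of Paper}

Section \ref{SEC_DEF} recalls the two inductions, first on labeled pairs and then on permutations. Section \ref{SEC_MAIN} states the algorithm and proves Main Theorem \ref{MAIN1}, as Theorem \ref{THM_PAIR} for pairs and Corollary \ref{COR_PERM} for permutations. Section \ref{SEC_SHARP} proves Main Theorem \ref{MAIN2}.

\section{Definitions}\label{SEC_DEF}

Throughout, $\AAA$ is an alphabet of $n\geq2$ letters, which name the intervals. We write $\one$ for the column vector of ones, and inequalities between matrices are entrywise. See \cite{Viana} for the dynamical background.

\subsection{Rauzy Induction on Pairs}

A \emph{pair} $(p_0,p_1)$ consists of a top word $p_0$ and a bottom word $p_1$, each containing every letter exactly once. It is \emph{irreducible} if no proper nonempty prefixes of $p_0$ and $p_1$ have the same set of letters. Its \emph{inverse} is $(p_1,p_0)$.

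In the \emph{Rauzy move of type $t\in\{0,1\}$} on an irreducible pair, the last letter $w$ of $p_t$ is the \emph{winner} and the last letter $\ell\neq w$ of $p_{1-t}$ is the \emph{loser}. We say that $w$ \emph{beats} $\ell$. The move keeps $p_t$, and in $p_{1-t}$ it removes $\ell$ and reinserts it immediately after $w$. The result is again irreducible. The matrix of the move is the $\AAA\times\AAA$ matrix $\Theta=I+U_{w\ell}$, where $U_{w\ell}$ has a $1$ in position $(w,\ell)$ and zeros elsewhere.

\begin{defi}
A \emph{Rauzy path} is a finite sequence of successive Rauzy moves. It is \emph{complete} if every letter wins in it, and \emph{$C$-complete} if it is a concatenation of $C$ complete paths.
\end{defi}

After a move of type $t$, the winner is still last in $p_t$ and is not last in $p_{1-t}$. Therefore
\begin{equation}\label{EQ_TYPES}
\text{successive moves have the same type exactly when they have the same winner.}
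\end{equation}
Starting from the inverse pair switches all types and changes no matrix.

\subsection{Zorich Induction on Pairs}

As in \cite{Fick23}, a \emph{Zorich move} is any nonempty string of successive Rauzy moves of one type, not necessarily a maximal one. In particular, a Rauzy move is a Zorich move. The moves in the string have a common winner $w$. The product $\TT$ of their matrices differs from $I$ only in row $w$, where the entry in column $x\neq w$ counts the losses of $x$.

A \emph{Zorich path} is a Rauzy path grouped into Zorich moves. It is \emph{$C$-complete} if the Rauzy path is, so a cut between two complete parts may fall inside a Zorich move. Each matrix $\TT$ shows its winner and its number of Rauzy moves, so $C$-completeness can be checked from the matrices.

\subsection{Breaking Up Zorich Moves}\label{SSEC_BREAK}

Consider a Zorich move of type $t$ with winner $w$, and write $p_{1-t}=u\,w\,v$. Each of its Rauzy moves rotates $v$ by one place, so the letters of $v$ lose in turn, from right to left and cyclically. Call the move \emph{simple} if no letter loses twice. A simple move acts on $p_{1-t}$ by
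\begin{equation}\label{EQ_SIMPLE}
u\,w\,y\,z\ \longmapsto\ u\,w\,z\,y,
\end{equation}
where the letters of $z$ form its \emph{loser set}.

Cutting after every full turn of $v$ breaks any Zorich move into simple moves with the same type and winner. Their loser sets can be read from its matrix: they are
\[
\{x\neq w:\ \TT(w,x)\geq i\},\qquad i=1,2,\dots,\max_{x\neq w}\TT(w,x).
\]
This changes neither the underlying Rauzy path nor the product of all the matrices.

\subsection{Translating from Permutations to Pairs}

The permutation $\pi$ of a pair sends $i$ to the position in $p_1$ of the $i$th letter of $p_0$. Induction on permutations is induction on pairs with the names of the letters forgotten. The \emph{visitation matrix} $\TA$ of a move is $\TT$, with its rows listed in the order of the top word before the move and its columns in the order of the top word after it.

In \cite{Fick23} a path of permutations is called complete if every row of its matrix product has at least two nonzero entries. This agrees with our definition, since row $a$ of a product of matrices $\Theta$ acquires a second nonzero entry exactly when $a$ first wins.

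\begin{lemm}\label{LEM_LIFT}
Name the letters so that the initial top word of a Zorich path is $1\,2\cdots n$. Then the types of its moves and the matrices $\TT_1,\dots,\TT_N$ can be computed from $\TA_1,\dots,\TA_N$.
\end{lemm}

\begin{proof}
Suppose that the top word before move $j$ is known. Exactly one row of $\TA_j$ has sum greater than $1$, say row $k$ with sum $m+1$. Then the winner is the $k$th letter of the top word, and the move consists of $m$ Rauzy moves. If $k=n$, the type is $0$ and the top word is unchanged. Otherwise the type is $1$ and the last $n-k$ letters of the top word are rotated $m$ places to the right. In both cases we know the next top word, and hence $\TT_j$.
\end{proof}

\section{Main Result}\label{SEC_MAIN}

\subsection{The Algorithm}

The score of a letter at a given move measures how much of its row in the current matrix product lies on letters known to be at the end of the word.

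\begin{algo}\label{ALGO}
The input is the list of matrices of a Zorich path on pairs, and the type of its first move.
\begin{enumerate}
\item Find all types by \eqref{EQ_TYPES}, and break the moves into simple ones as in Section \ref{SSEC_BREAK}. Renumber so that the simple moves have types $t_j$, winners $w_j$, loser sets $L_j$ and matrices $\TT_j$, for $1\leq j\leq N$. Put $P_1=I$ and $P_{j+1}=P_j\TT_j$.
\item For $t\in\{0,1\}$, $1\leq j\leq N$ and $a\in\AAA$, put
\[
E_{t,j}=\begin{cases}\{w_j\},& t=t_j,\\ L_j,& t\neq t_j,\end{cases}
\qquad\quad
s_{t,j}(a)=\frac{\sum_{x\in E_{t,j}}P_j(a,x)}{\sum_{x\in\AAA}P_j(a,x)}.
\]
\item For each $t$, output as $p_t$ the letters in increasing lexicographic order of their \emph{score lists} $s_t(a)=\big(s_{t,1}(a),\dots,s_{t,N}(a)\big)$.
\end{enumerate}
\end{algo}

\begin{exam}
Let $\AAA=\{1,2,3,4\}$, let the first type be $0$, and let the winners and loser sets be $(4,\{1\})$, $(2,\{3,4\})$, $(4,\{2,3\})$. The types are $0,1,0$. We have $P_2=I+U_{41}$ and $P_3=I+U_{41}+U_{23}+U_{24}$, which give
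\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
a&1&2&3&4\\ \hline
s_0(a)&(0,0,0)&(0,0,\frac13)&(0,1,0)&(1,\frac12,\frac12)\\
s_1(a)&(1,0,0)&(0,1,\frac23)&(0,0,1)&(0,0,0)
\end{array}
\]
The output is the pair $(1234,\,4321)$. Neither $1$ nor $2$ ever reaches the end of the top word. They are told apart there because row $2$ of $P_3$ has picked up the letter $4$.
\end{exam}

\subsection{Main Theorem and Proof}

Fix a Zorich path and keep the notation of Algorithm \ref{ALGO}. Let $(p_0^{(j)},p_1^{(j)})$ be the pair before the $j$th simple move, let $(p_0^{(N+1)},p_1^{(N+1)})$ be the final pair, and let $P=P_{N+1}$ be the product of all the matrices.

\begin{lemm}\label{LEM_SORT}
If $a$ precedes $b$ in $p_t^{(1)}$, then either $s_t(a)<s_t(b)$ lexicographically, or $s_t(a)=s_t(b)$ and rows $a$ and $b$ of $P$ are indicator vectors of disjoint sets.
\end{lemm}

\begin{proof}
Consider the following statement.
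\begin{itemize}
\item[$(*_j)$] Rows $a$ and $b$ of $P_j$ are the indicator vectors of nonempty sets $X$ and $Y$, and every letter of $X$ precedes every letter of $Y$ in $p_t^{(j)}$.
\end{itemize}
It holds for $j=1$, with $X=\{a\}$ and $Y=\{b\}$. It suffices to show, for $j\leq N$, that $(*_j)$ implies $s_{t,j}(a)\leq s_{t,j}(b)$, and that in case of equality it implies $(*_{j+1})$.

Assume $(*_j)$ and write $E=E_{t,j}$. The two scores are
\[
s_{t,j}(a)=\frac{|X\cap E|}{|X|},\qquad s_{t,j}(b)=\frac{|Y\cap E|}{|Y|}.
\]
The letters of $E$ form a suffix of $p_t^{(j)}$, so if $E$ meets $X$ then it contains $Y$. Thus the first score is $0$ or the second is $1$, which proves the inequality.

Now suppose the scores are equal. Then both are $0$ or both are $1$, that is,
\begin{equation}\label{EQ_TIE}
E\text{ is disjoint from }X\cup Y\text{ or contains }X\cup Y.
\end{equation}
Move $j$ either leaves $p_t^{(j)}$ alone or shifts the block $E$ as in \eqref{EQ_SIMPLE}. So by \eqref{EQ_TIE}, $X$ still precedes $Y$ in $p_t^{(j+1)}$. Multiplication by $\TT_j$ on the right adds column $w_j$ to each column in $L_j$. If $w_j\notin X\cup Y$, rows $a$ and $b$ do not change, and $(*_{j+1})$ holds.

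If $w_j\in X\cup Y$, then \eqref{EQ_TIE} rules out $E=\{w_j\}$, because $|X\cup Y|\geq2$. Hence $t\neq t_j$ and $E=L_j$. This set does not contain $w_j$, so by \eqref{EQ_TIE} it is disjoint from $X\cup Y$. The new rows are therefore indicator vectors again, with $L_j$ added to whichever of $X$ and $Y$ contains $w_j$. The move places $L_j$ immediately after $w_j$, so $(*_{j+1})$ holds.
\end{proof}

\begin{theo}\label{THM_PAIR}
If a Zorich path is $C$-complete with $C\geq\log_2(n+1)-1$, then Algorithm \ref{ALGO} returns its initial pair. Consequently its matrices determine the initial pair up to inverses.
\end{theo}

\begin{proof}
The product $M$ of the matrices of a Rauzy path satisfies $M\geq I+\sum U_{w\ell}$, where the sum runs over its moves. For a complete path this gives $M\one\geq2\cdot\one$. Since $P$ is a product of $C$ such nonnegative matrices, $P\one\geq2^C\one$. Any two rows of $P$ thus have total sum at least $2^{C+1}\geq n+1$, and cannot be indicator vectors of disjoint subsets of $\AAA$. By Lemma \ref{LEM_SORT}, the score lists $s_t$ increase strictly along $p_t^{(1)}$, so sorting them returns $p_t^{(1)}$.

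The output depends only on the matrices and the first type. Any other path with the same matrices is also $C$-complete, and has the same first type after we invert its initial pair if necessary. Its initial pair is then the same output.
\end{proof}

\begin{coro}\label{COR_PERM}
If a Zorich path on permutations is $C$-complete with $C\geq\log_2(n+1)-1$, then its visitation matrices determine its initial permutation, and this can be computed by Lemma \ref{LEM_LIFT} followed by Algorithm \ref{ALGO}.
\end{coro}

\begin{proof}
Lemma \ref{LEM_LIFT} computes the matrices $\TT_j$ and the first type from the visitation matrices alone. From these, Algorithm \ref{ALGO} returns the initial pair by Theorem \ref{THM_PAIR}, and the pair gives the permutation.
\end{proof}

This proves Main Theorem \ref{MAIN1}.

\section{Sharpness of Theorem \ref{THM_PAIR}}\label{SEC_SHARP}

The largest integer not covered by Theorem \ref{THM_PAIR} is $C=\lfloor\log_2n\rfloor-1$. We show that uniqueness can fail for this value.

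\begin{theo}\label{THM_SHARP}
Let $n\geq4$ and $C=\lfloor\log_2n\rfloor-1$. There are two irreducible pairs, with the same top word and different bottom words, that start $C$-complete Rauzy paths with the same types, winners and losers.
\end{theo}

Two such pairs are not inverse to each other, and their permutations differ. The two paths have the same top word at every step, and so the same visitation matrices. Main Theorem \ref{MAIN2} therefore follows.

We use pairs of the form
\begin{equation}\label{EQ_FORM}
\begin{pmatrix}p_0\\p_1\end{pmatrix}=\begin{pmatrix}D\,Q\,c\\R\,c\,D\end{pmatrix},
\qquad D=d_m\cdots d_1,\quad Q=x_k\cdots x_1,
\end{equation}
where $c$ is a letter, $R$ is any rearrangement of $Q$, $m\geq1$, $k\geq2$ and $n=m+k+1$. They are irreducible: a prefix of $p_1$ that contains the first letter $d_m$ of $p_0$ also contains its last letter $c$.

\begin{lemm}\label{LEM_DOUBLE}
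If $n\geq2k$, the pair \eqref{EQ_FORM} starts a complete Rauzy path whose types, winners and losers do not depend on $R$. If $n\geq2k+2$, the path can be chosen to end at a pair of the form \eqref{EQ_FORM} with $2k$ in place of $k$.
\end{lemm}

\begin{proof}
First make $m$ moves of type $0$. These have winner $c$ and rotate $D$ through a full turn in the bottom word. When $d_i$ is last in the bottom word, interrupt them with a full turn of type $1$ moves, which have winner $d_i$ and restore the top word. We are now back at \eqref{EQ_FORM}, and $c,d_1,\dots,d_m$ have all won.

Next put $x_0=c$ and make $\min(k,m)$ rounds of two moves, of types $1$ and $0$. By induction on $i$, in round $i$ the letter $d_i$ beats $x_{i-1}$, then $x_i$ beats $d_i$, and the resulting pair is
\[
\begin{pmatrix}
d_m\cdots d_{i+1}\ (d_ix_{i-1})\cdots(d_1x_0)\ x_k\cdots x_i\\
R_i\ c\ d_m\cdots d_{i+1}
\end{pmatrix}.
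\]
Here $R_i$ is obtained from $R$ by replacing $x_h$ with $x_hd_h$ for $1\leq h\leq i$.

If $m\geq k$, every letter has now won. Otherwise $m=k-1$, since $n\geq2k$. In that case the bottom word ends in $c$ and the top word ends in $c\,x_kx_{k-1}$. We let $c$ beat $x_{k-1}$ and then $x_k$ beat $c$, which completes the path.

If $n\geq2k+2$, then $m\geq k+1$, and after round $k$ we let $d_{k+1}$ beat $x_k$. This gives \eqref{EQ_FORM} with $D$, $Q$, $R$ replaced by $d_m\cdots d_{k+1}$, $x_kd_k\cdots x_1d_1$, $R_k$. None of the moves depended on $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM_SHARP}]
Take the two pairs \eqref{EQ_FORM} with $k=2$ and $R=x_1x_2$ or $R=x_2x_1$. Apply Lemma \ref{LEM_DOUBLE} to both, successively for $k=2,4,\dots,2^C$. Because $n\geq2^{C+1}$, we have $n\geq2k$ at the last stage and $n\geq4k\geq2k+2$ at every earlier one. At each stage the two pairs differ only in $R$, so they follow the same moves.
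\end{proof}

\section{Conclusions}

Completeness entered the proof of Theorem \ref{THM_PAIR} only through the row sums of $P$. By Lemma \ref{LEM_SORT}, Algorithm \ref{ALGO} succeeds for every Zorich path in which no two rows of $P$ are indicator vectors of disjoint sets.

The algorithm of \cite{Fick23} also describes all initial pairs of a path that is too short to be decoded, which we have not pursued. That paper asks for an effective answer to Bufetov's second question for arbitrary blocks. Our scores use the winner and losers of each Zorich move, so they do not settle that problem.

\end{document}
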